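\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{Regular circle actions on 2-connected 7-manifolds:\\
a proof by attaching handles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Jiang's theorem, which lists the 2-connected
7-manifolds with a regular circle action up to homeomorphism and, for smooth
actions, up to diffeomorphism. One construction with 4-handles, followed by
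the $h$-cobordism theorem, identifies the manifold in every smooth case. The
proof uses neither the classification of 1-connected 6-manifolds nor that of
2-connected 7-manifolds.

\begin{description}
\item[2020 Mathematics subject classification:] 57S15 (55R25, 57R65)
\item[Key words and phrases:] circle actions, handles, $h$-cobordism,
homotopy spheres, Kirby--Siebenmann invariant
\end{description}
\end{abstract}

\section{Introduction}

Unless a boundary or a smooth structure is mentioned, the word manifold means
a closed oriented topological manifold. Homeomorphisms, diffeomorphisms and
homotopy equivalences of manifolds have degree one. Coefficients are integral
when omitted, and $\N=\{0,1,2,\dots\}$.

\begin{definition}
A \textsl{regular} circle action is a free circle action whose orbit space is
a manifold. In particular, every smooth free circle action is regular.
\end{definition}

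\begin{problem}\label{prob}
Which manifolds carry a regular circle action?
\end{problem}

Montgomery and Yang \cite{MY} answered the smooth form of this question for
homotopy $7$-spheres, and Duan and Liang \cite{DL} treated $1$-connected
$5$-manifolds. The answer for $2$-connected $7$-manifolds, in both categories,
is due to Jiang \cite{Ji}. For later work on other families see
\cite{Du,GR,JS,Re,Xu}. Our purpose is to prove Jiang's theorem by a direct
argument.

The statement involves the following manifolds. For $l,k\in\Z$ let $W_{l,k}$
be the $D^4$-bundle over $S^4$ whose clutching map is given in quaternions by
$f_{l,k}(u)v=u^{l+k}vu^{-l}$, and put $M^0_{l,k}=\partial W_{l,k}$. These are
all the oriented linear $D^4$-bundles over $S^4$. With the usual orientations
and generator $\iota\in H^4(S^4)$ one has \cite{M1,CE}
\begin{equation}\label{bundle}
e(W_{l,k})=k\iota,\qquad p_1(W_{l,k})=2(k+2l)\iota ,
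\end{equation}
so the two classes determine the bundle. Let $\kappa\in H^4(M^0_{l,k})$ be the
pull-back of $\iota$. The group of homotopy $7$-spheres is cyclic of order
$28$ and consists of the multiples $\Sigma_j=jM^0_{1,1}$ \cite{KM,EK}.

For a $2$-connected $7$-manifold $M$, surgery theory gives a bijection
\[
\mathcal S^{TOP}(M)\xrightarrow{\ \eta\ }[M,G/TOP]\xrightarrow{\ d\ }H^4(M)
\]
from the topological structure set onto $H^4(M)$. Here $\eta$ is the normal
invariant, and $d$ is the primary obstruction to a null-homotopy, taken with
respect to a fixed generator of $\pi_4(G/TOP)\cong\Z$ (see Section 3.3).
Denote by $M(y)$ the source of the homotopy equivalence that corresponds to
$y\in H^4(M)$. It is well defined up to homeomorphism, and $M(0)=M$. As in
\cite{Ji} we put
\[
M^1_{l,k}=M^0_{l,k}(\kappa).
\]

\begin{theorem}[Jiang \cite{Ji}]\label{main}
A $2$-connected $7$-manifold has a regular circle action if and only if it is
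homeomorphic to
\[
\#_{2r}S^3\times S^4\,\#\,M^c_{6m,(1+c)k}
\]
for some $c\in\{0,1\}$, $r\in\N$ and $m,k\in\Z$.

A smooth $2$-connected $7$-manifold has a smooth regular circle action if and
only if it is diffeomorphic to
\[
\#_{2r}S^3\times S^4\,\#\,M^0_{6(1+a)m,(1+a)k}\,\#\,\Sigma_{(1-a)m}
\]
for some $a\in\{0,1\}$, $r\in\N$ and $m,k\in\Z$.
\end{theorem}

The proof in \cite{Ji} lists the orbit spaces by the theorems of Wall
\cite{W2} and Jupp \cite{Ju}. It then computes a system of six invariants for
the total spaces and for the manifolds $M^c_{l,k}$, and applies the
classification results of Wilkens \cite{Wi} and Crowley--Escher \cite{CE}.
Separate arguments deal with $k=0$ and with the summands $S^3\times S^4$.
These two steps can now be handled by quoting the full classification of
Crowley and Nordstr\"om \cite{CN} and the splitting theorem of Duan \cite{Du}.

Here none of these results is needed. We attach $2r+1$ handles of index $4$ to
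the disk bundle of a smooth action, so that the new boundary is a homotopy
sphere. Read backwards, the trace of this surgery displays the connected sum
in the theorem, and a $2\times2$ intersection matrix determines all its
summands (Lemma \ref{smooth}). The topological statement follows from the
smooth one by changing the orbit space within its homotopy type
(Lemma \ref{change}).

Several ideas are taken from \cite{Ji}. Besides the reduction to orbit spaces,
they are the handle that closes up a copy of $\CP^2$ and the $h$-cobordism
around an embedded $S^4$. Both occur there for $k=r=0$, the former only for
spin orbit spaces \cite[Lemmas 3.4, 3.5]{Ji}. The pull-back of a normal
invariant from the orbit space occurs in \cite[Lemma 3.3]{Ji}. The recognition
of a handlebody from its intersection form and $p_1$ goes back to Wall
\cite{W1}. What we add is a form of the handle construction that covers all
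smooth orbit spaces at once, and a choice of normal invariant that settles the
non-smoothable orbit spaces with $k$ odd without any computation.

\section{The orbit spaces}

Call $(N,t)$ an \textsl{admissible pair} if $N$ is a $1$-connected
$6$-manifold with $H_2(N)\cong\Z$ and $t$ generates $H^2(N)$. Let
$\pi:N_t\to N$ be the principal circle bundle with Euler class $t$, oriented
as the boundary of its disk bundle. It is taken smooth when $N$ is smooth.

\begin{lemma}\label{orbit}
The $2$-connected $7$-manifolds with a regular circle action are the manifolds
$N_t$ with $(N,t)$ admissible. Those with a smooth regular action are the ones
with $N$ smooth.
\end{lemma}

\begin{proof}
A regular action on $M$ is the same as a principal circle bundle $M\to N$ over
a manifold \cite{Gl}, and likewise in the smooth category. In the homotopy
sequence of the bundle, $\pi_2(N)\to\pi_1(S^1)$ is evaluation of the Euler
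class. So $M$ is $2$-connected exactly when $N$ is $1$-connected and this
evaluation is an isomorphism.
\end{proof}

Let $(N,t)$ be admissible. By Poincar\'e duality $H_3(N)$ is free of even rank
$2r$, and $H^4(N)$ is generated by a class $x$ with $\langle tx,[N]\rangle=1$.
Define $k\in\Z$, $\eps\in\{0,1\}$ and, for smooth $N$, $p\in\Z$ by
\[
t^2=kx,\qquad w_2(N)\equiv\eps t \bmod 2,\qquad p_1(N)=px .
\]

We shall use two classical facts about smooth manifolds.

\begin{itemize}
\item[(I)] \textsl{Integrality} \cite{AH}. If $Y$ is closed and $z\in H^2(Y)$
reduces to $w_2(Y)$, then $\langle e^{z/2}\hat A(Y),[Y]\rangle$ is an integer.

\item[(W)] \textsl{The Whitney trick} (\cite[Lemma 6]{M2},
\cite[Theorem 6.6]{M3}). In a $1$-connected $2n$-manifold with $n\ge3$,
possibly with boundary, finitely many spherical $n$-dimensional classes can be
represented by embedded spheres, any two of which meet transversally in as
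many points as the absolute value of their intersection number.
\end{itemize}

The next lemma is a small part of the results of \cite{W2,Ju}. It has a quick
proof of its own.

\begin{lemma}\label{numbers}
For a smooth admissible pair there is an integer $m$ such that
\begin{equation}\label{p}
p=4k+24m\quad\text{if }\eps=0,\qquad\qquad p=k+48m\quad\text{if }\eps=1,
\end{equation}
and $k$ is even if $\eps=1$. Subject to this parity condition, every
$(\eps,k,m,r)\in\{0,1\}\times\Z\times\Z\times\N$ occurs.
\end{lemma}

\begin{proof}
By (I) with $z=nt$ we have $n^3k\equiv np \bmod 48$ whenever
$n\equiv\eps \bmod 2$. Taking $n=2$ if $\eps=0$, and $n=1,3$ if $\eps=1$,
gives the first assertion.

Fix $\eps$. The values $(k,m)$ that occur are closed under negation, by
reversing the orientation. They are also closed under addition. Indeed, given
two pairs $(N_i,t_i)$, put $t=t_1+t_2\in H^2(N_1\#N_2)$ and represent a
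generator of the kernel of $t:\pi_2(N_1\#N_2)\to\Z$ by an embedded sphere. Its
normal bundle is trivial since $w_2\equiv\eps t$. The trace $Z$ of a surgery
on it is $1$-connected with $H_2(Z)\cong\Z$, the class $t$ extends to a
generator of $H^2(Z)$, and $w_2(Z)\equiv\eps t$. Up to homotopy $Z$ is its
other end with a $4$-cell attached. That end is therefore an admissible pair
with the same $\eps$, and its characteristic numbers $k,p$ are the sums of the
given ones.

A smooth hypersurface of degree $n$ in $\CP^4$, with the hyperplane class, is
admissible by the Lefschetz theorem. It has $k=n$, $p=n(5-n^2)$ and
$\eps\equiv5-n \bmod 2$. The degrees $1$ and $3$ give $\eps=0$ and
$(k,m)=(1,0),(3,-1)$, which generate $\Z\times\Z$. The degrees $2$ and $4$
give $\eps=1$ and $(k,m)=(2,0),(4,-1)$, which generate $2\Z\times\Z$.

Finally, $r$ can be changed without affecting $\eps,k,m$. Connected sum with
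$S^3\times S^3$ raises it by one. If $r>0$, then (W) gives two $3$-spheres
meeting once, because all of $H_3(N)$ is spherical by the Hurewicz theorem.
Their normal bundles are trivial, so a neighborhood of their union is a
punctured $S^3\times S^3$. Replacing it by a disk lowers $r$ by one.
\end{proof}

\section{Circle bundles over admissible pairs}

We first recall how to recognize a homotopy $7$-sphere. We then determine
$N_t$ for smooth $N$, and show how to pass between smoothable and
non-smoothable $N$.

\subsection{The invariant $\mu$ of homotopy spheres}

Let a homotopy $7$-sphere $\Sigma$ bound a compact smooth $8$-manifold $X$
with signature $\sigma$, and let $z\in H^2(X)$ reduce to $w_2(X)$. Since
$H^4(X,\Sigma)\cong H^4(X)$, products of two classes of degree $4$ can be
evaluated on $X$. The Eells--Kuiper invariant \cite{EK}, in the form given by
Kreck and Stolz \cite{KrS}, is
\begin{equation}\label{mu}
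\mu(\Sigma)=\frac{p_1^2-4\sigma}{896}-\frac{z^2p_1}{192}+\frac{z^4}{384}
\ \in\ \mathbb Q/\Z .
\end{equation}
For a closed $8$-manifold the signature theorem turns this expression into the
integer in (I). Gluing two choices of $(X,z)$ thus shows that $\mu$ is well
defined. It is additive, and $X=W_{1,1}$ gives $\mu(\Sigma_1)=1/28$. Hence
$\Sigma\cong\Sigma_j$ if and only if $\mu(\Sigma)=j/28$.

\subsection{Smooth pairs}

\begin{lemma}\label{smooth}
Let $(N,t)$ be a smooth admissible pair with invariants $(\eps,k,m,r)$, and
put $l=6(1+\eps)m$. There is a diffeomorphism
\[
N_t\ \cong\ \#_{2r}S^3\times S^4\,\#\,M^0_{l,k}\,\#\,\Sigma_{(1-\eps)m}
\]
under which $\pi^*x$ corresponds to the class $\kappa$ of the summand
$M^0_{l,k}$.
\end{lemma}

\begin{proof}
Let $W$ be the disk bundle over $N$ bounded by $N_t$, and identify the
homology and cohomology of $W$ with those of $N$. Then
\[
w_2(W)\equiv(1-\eps)t,\qquad p_1(W)=p_1(N)+t^2=(p+k)x .
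\]

\textsl{Step 1. The handles.} Embed a sphere $S^2\subset N$ on which $t$ has
value $1$. The part $V$ of $W$ lying over it is the Hopf disk bundle, that is,
$\CP^2$ with an open $4$-disk removed. Let $\nu$ be the following bundle of
rank $4$ over $\CP^2$: the trivial bundle if $\eps=0$, and the normal bundle
of an embedding $\CP^2\subset\R^8$ if $\eps=1$. In both cases
\begin{equation}\label{nu}
e(\nu)=0,\qquad
\langle p_1(T\CP^2\oplus\nu),[\CP^2]\rangle=3(1-\eps).
\end{equation}
The normal bundle of $V$ in $W$ is pulled back from that of $S^2$ in $N$, so
it has the same $w_2$ as $\nu|_V$. Since $V\simeq S^2$, the two bundles are
isomorphic. Gluing to $W$ the disk bundle of $\nu$ over the missing $4$-disk
therefore attaches a $4$-handle along the sphere $\partial V\subset N_t$. Its
core completes $V$ to a copy of $\CP^2$ with normal bundle $\nu$.

By the Gysin sequence $H_3(N_t)\to H_3(N)$ is onto. As $N_t$ is $2$-connected,
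a basis of $H_3(N)$ lifts to $2r$ embedded $3$-spheres in $N_t$, disjoint from
one another and from the first handle. Their normal bundles are trivial.
Attach a $4$-handle along each, with any framing.

Let $X$ be the resulting smooth $8$-manifold and put $\Sigma=\partial X$. Then
$X=W\cup_{N_t}T$, where the trace $T$ is obtained from either of its ends,
$N_t$ or $\Sigma$, by attaching $2r+1$ handles of index $4$. In particular
$\Sigma$ is $2$-connected.

\textsl{Step 2. The intersection form.} In the exact sequence
\[
0\to H_4(N)\to H_4(X)\to H_4(X,W)\to H_3(N)\to H_3(X)\to0
\]
the group $H_4(X,W)$ is free on the cores of the handles. The first core maps
to zero and the others map to a basis of $H_3(N)$. Hence $H_3(X)=0$, and
$H_4(X)$ has the basis
\[
\alpha=t\cap[N],\qquad\beta=[\CP^2].
\]
The class $t$ extends uniquely to $X$, where it is dual to the zero section
$N$. Thus $\alpha$ is dual to $t^2$, and $\alpha\cdot\alpha=k$,
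$\alpha\cdot\beta=1$. By \eqref{nu} we have $\beta\cdot\beta=0$. The
intersection matrix is therefore
\[
\begin{pmatrix}k&1\\1&0\end{pmatrix},
\]
which is unimodular of signature $0$. Together with $H_3(X)=0$ this gives
$H_3(\Sigma)=0$, so $\Sigma$ is a homotopy sphere.

The orthogonal complement of $\alpha$ is generated by $\gamma=\alpha-k\beta$,
and $\gamma\cdot\gamma=-k$. Write $p_1(y)$ for the value of $p_1(X)$ on a
class $y$. From \eqref{nu} and \eqref{p} we get
\begin{equation}\label{values}
p_1(\alpha)=p+k,\qquad p_1(\beta)=3(1-\eps),\qquad p_1(\gamma)=2(k+2l).
\end{equation}

\textsl{Step 3. The homotopy sphere.} Pairing with $\beta$ and $\gamma$ shows
that $p_1(X)$ is dual to $p_1(\beta)\alpha+p_1(\gamma)\beta$. Hence
\[
p_1^2=p_1(\beta)\bigl(p_1(\alpha)+p_1(\gamma)\bigr).
\]
Take $z=(1-\eps)t$ in \eqref{mu}. If $\eps=1$, every term vanishes. If
$\eps=0$, then $p_1^2=3(7k+48m)$, $z^2p_1=p_1(\alpha)=5k+24m$ and $z^4=k$, so
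\[
\mu(\Sigma)=\frac{3(7k+48m)}{896}-\frac{5k+24m}{192}+\frac{k}{384}
=\frac{m}{28}.
\]
In both cases $\Sigma\cong\Sigma_{(1-\eps)m}$.

\textsl{Step 4. The trace.} Seen from $\Sigma$, the manifold $T$ is
$3$-connected and $H_4(T)$ is free of rank $2r+1$. The image of $H_4(T)$ in
$H_4(X)$ is the kernel of
\[
H_4(X)\to H_4(X,T)\cong H_4(W,N_t)\cong H^4(W)\cong\Z .
\]
This map is intersection with $\alpha$, so its kernel is $\Z\gamma$. Choose a
basis $\gamma_0,\dots,\gamma_{2r}$ of $H_4(T)$ such that $\gamma_0$ maps to
$\gamma$ and the other elements map to $0$. Intersection numbers and values of
$p_1$ can be computed in $X$. They all vanish on this basis, except for
\[
\gamma_0\cdot\gamma_0=-k,\qquad p_1(\gamma_0)=2(k+2l).
\]
By (W) the $\gamma_i$ are represented by disjoint embedded $4$-spheres. By
\eqref{bundle} their tubular neighborhoods are $E_0\cong-W_{l,k}$ and
$E_i\cong S^4\times D^4$ for $i\geq1$, where $\iota$ has value $1$ on
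$\gamma_0$.

Join each $E_i$ by a tube to a collar of $\Sigma$, and call the union $U$. We
have $\partial T=\Sigma\sqcup-N_t$ and $\partial U=\Sigma\sqcup-M'$, where
\[
M'=\Sigma\,\#\,M^0_{l,k}\,\#_{2r}S^3\times S^4 .
\]
The closure $C$ of $T\setminus U$ is a cobordism between the $1$-connected
manifolds $M'$ and $N_t$. It is $1$-connected by van Kampen's theorem, and
$H_*(C,M')\cong H_*(T,U)=0$ because the $\gamma_i$ form a basis. By the
$h$-cobordism theorem \cite[Theorem 9.1]{M3}, $C$ is a product. Hence
$N_t\cong M'$.

Finally, consider the class in $H^4(X)$ with value $1$ on $\alpha$ and $0$ on
$\beta$. It restricts to $x$ on $W$, and so to $\pi^*x$ on $N_t$. It has value
$1$ on $\gamma_0$ and $0$ on the other $\gamma_i$, so it restricts to $\kappa$
on $M'$. The product structure on $C$ matches the two restrictions.
\end{proof}

\subsection{Changing the Kirby--Siebenmann invariant}

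We need the following standard facts on $1$-connected surgery; see
\cite{KS,MM}. The groups $\pi_i(G/TOP)$ for $i=1,2,3,4$ are $0,\Z_2,0,\Z$. Let
$h:Y'\to Y$ be a homotopy equivalence of $1$-connected manifolds of dimension
at least $6$, and let $\Delta$ denote the Kirby--Siebenmann class.

\begin{itemize}
\item[(S1)] (Sullivan) Restricting the normal invariant gives a bijection from
$\mathcal S^{TOP}(Y)$ to $[Y\setminus\pt,G/TOP]$.

\item[(S2)] One has $\Delta(Y')=h^*\bigl(\Delta(Y)+\eta(h)^*\Delta\bigr)$, and
the universal class $\Delta\in H^4(G/TOP;\Z_2)$ is nonzero on a generator of
$\pi_4(G/TOP)$. A $6$-manifold with $\Delta=0$ is smoothable.

\item[(S3)] With respect to Whitney sum, $\eta(h^{-1})=-h^*\eta(h)$. This is a
case of Brumfiel's composition formula \cite[Proposition 2.2]{Br}; see also
\cite{Ra}.

\item[(S4)] The pull-back of $h$ along a circle bundle $\pi$ over $Y$ has
normal invariant $\pi^*\eta(h)$. The normal invariant of $h\#\mathrm{id}_P$ is
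the pull-back of $\eta(h)$ under the collapse $Y\#P\to Y$. Both statements are
immediate from the construction of normal maps by transversality.
\end{itemize}

If $M$ is a $2$-connected $7$-manifold, then $M\setminus\pt$ has reduced
cohomology only in degrees $3$ and $4$. So (S1) yields the bijection $d\eta$
of Section 1. By (S4), for $2$-connected $7$-manifolds $M$ and $P$ we have
\begin{equation}\label{sum}
(M\#P)(y)\cong M(y)\#P\qquad\text{for }y\in H^4(M)\subset H^4(M\#P).
\end{equation}

\begin{lemma}\label{change}
Let $(N,t)$ be an admissible pair and let $j\in\Z$. There is a homotopy
equivalence $h:N'\to N$ such that, with $t'=h^*t$ and $x'=h^*x$,
\[
\Delta(N')=h^*(\Delta(N)+jx),\qquad
N'_{t'}\cong N_t(j\pi^*x),\qquad
N_t\cong N'_{t'}(-j\pi^*x').
\]
\end{lemma}

\begin{proof}
The cohomology of $N\setminus\pt$ vanishes above degree $4$, so by Hopf's
theorem there is a map $q:N\setminus\pt\to S^4$ with $q^*\iota=jx$. Let
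$g:S^4\to G/TOP$ be the chosen generator. By (S1) there is a homotopy
equivalence $h:N'\to N$ whose normal invariant restricts to $gq$. The formula
for $\Delta(N')$ is then (S2).

Let $\tilde h:N'_{t'}\to N_t$ be the pull-back of $h$. Removing a fiber from
$N_t$ leaves it $2$-connected and does not change $H^4$. On the complement of
the fiber over $\pt$, the normal invariant of $\tilde h$ is $gq\pi$ by (S4).
Hence $d\eta(\tilde h)=j\pi^*x$. As $d$ is natural and additive, (S3) gives
$d\eta(\tilde h^{-1})=-j\pi^*x'$.
\end{proof}

\section{Proof of Theorem \ref{main} and an application}

\begin{proof}[Proof of Theorem \ref{main}]
The smooth statement follows from Lemmas \ref{orbit}, \ref{numbers} and
\ref{smooth}, with $a=\eps$.

We turn to the topological statement. A homotopy $7$-sphere is homeomorphic to
$S^7$. For a smooth admissible pair, Lemma \ref{smooth} and \eqref{sum}
therefore give homeomorphisms
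\begin{equation}\label{top}
N_t\cong\#_{2r}S^3\times S^4\,\#\,M^0_{l,k},\qquad
N_t(\pi^*x)\cong\#_{2r}S^3\times S^4\,\#\,M^1_{l,k},
\end{equation}
where $l=6(1+\eps)m$. The first manifold has a regular action, and so has the
second by Lemma \ref{change} with $j=1$. Smooth pairs with $\eps=0$ exist for
all $k,m,r$ by Lemma \ref{numbers}. Hence every manifold on the list has a
regular action.

Conversely, let $(N,t)$ be any admissible pair. If $\Delta(N)=0$, then $N$ is
smoothable, and $N_t$ is on the list by \eqref{top}. Otherwise
$\Delta(N)\equiv x \bmod 2$. For every odd $j$ the manifold $N'$ of Lemma
\ref{change} is then smoothable, and it has the same $k$ and $r$ as $N$.

\begin{itemize}
\item If $k$ is odd, take $j=k$. Since $k\pi^*x=\pi^*t^2=0$, we get
$N'_{t'}\cong N_t(0)=N_t$. By \eqref{top}, $N_t$ is on the list with $c=0$.

\item If $k$ is even, take $j=-1$. Then $N_t\cong N'_{t'}(\pi^*x')$. By
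\eqref{top}, $N_t$ is on the list with $c=1$.
\end{itemize}
By Lemma \ref{orbit} this completes the proof.
\end{proof}

As in \cite{Ji}, one recovers the theorem of Montgomery and Yang \cite{MY}.

\begin{corollary}
The homotopy sphere $\Sigma_j$ has a smooth regular circle action if and only
if $j\equiv0,\pm4,\pm6,\pm8,\pm10$ or $14 \bmod 28$.
\end{corollary}

\begin{proof}
The homotopy spheres on the smooth list are the manifolds
$M^0_{6m,\pm1}\#\Sigma_m$. Formula \eqref{mu}, applied to $W_{6m,\pm1}$, shows
that they have $28\mu\equiv\pm18m^2+4m \bmod 28$. These expressions take
exactly the stated values.
\end{proof}

\end{document}
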